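\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\def\fa{\mathfrak a}
\def\tr{\mathop{\rm tr}\nolimits}
\def\Ric{\mathop{\rm Ric}\nolimits}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{\bf Beyond the Petrov and Kaigorodov-Ozsv\'ath Solutions:\\ Geodesic Completeness of Group Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Petrov and Kaigorodov-Ozsv\'ath solutions are left-invariant metrics on almost abelian Lie groups. We determine, in every dimension, exactly which left-invariant Lorentzian metrics on such groups are geodesically complete. The criterion is algebraic, assumes no field equations, and shows that timelike, null and spacelike completeness coincide. It settles the remaining case of the completeness problem for three-dimensional groups, and with a second argument we solve that problem for all unimodular four-dimensional groups. On an almost abelian group, completeness survives all small deformations of the algebra and the metric precisely when there are closed timelike curves. We also classify the almost abelian vacuum solutions with $\Lambda\neq0$. In each dimension $D\ge4$ exactly two are complete, up to scale. They have $\Lambda<0$ and are singled out by a boundary stress tensor which violates the null energy condition. Both are causal but not distinguishing, and have full Lorentz holonomy.
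\end{abstract}

\tableofcontents

\section{Introduction}
A spacetime with a simply-transitive group of motions is a Lie group with a left-invariant Lorentzian metric. It is {\it geodesically complete} if every geodesic is defined for all values of its affine parameter. Homogeneity guarantees this for Riemannian metrics, but not for Lorentzian ones. Since the geometry is fixed by the structure constants and one inner product, one would like to decide completeness from these data.

Gibbons and Gielen \cite{gg} showed that the timelike and null geodesics of two such vacuum spacetimes are complete: the Petrov solution ($\Lambda=0$) and the Kaigorodov-Ozsv\'ath solution ($\Lambda<0$). They also computed the holonomy groups and connected the two Killing algebras by a deformation. All algebras in their deformation family are {\it almost abelian}, that is, they have an abelian ideal of codimension one. The Ricci-flat metrics on almost abelian groups have since been classified by Sato and Tsuyuki \cite{st} (see also \cite{cfg}), who obtained higher-dimensional Petrov solutions and proved that these are complete and contain closed timelike curves (CTCs).

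For general metrics the problem has mainly been studied in three dimensions. The unimodular groups were treated by Guediri and Lafontaine \cite{gl} and by Bromberg and Medina \cite{bm}. The non-unimodular ones are almost abelian, and were treated by Chaib, Ferreira and Zeghib \cite{cfz,cf} when the defining $2\times2$ matrix has real eigenvalues. The classification for complex eigenvalues was left open in \cite{cf}. In arbitrary dimension, all Lorentzian metrics on the dilatation group are known to be incomplete \cite{guediri}, and all metrics on a group whose adjoint representation grows at most linearly are complete \cite{efsz}.

We will give a necessary and sufficient condition for completeness which covers {\it every left-invariant Lorentzian metric on every almost abelian group}. The difficulty is that the effective potential for geodesics may oscillate with many frequencies and growing amplitude. We remove the oscillations by an averaging argument which uses the convexity of the light cone.

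The metrics are written down in Section 2. Section 3 contains the criterion and its proof, together with a criterion for the unimodular four-dimensional groups which are not almost abelian. In Section 4 we relate CTCs to the stability of completeness under deformations. The vacuum solutions are classified in Section 5 and their holonomy groups are found in Section 6. We conclude in Section 7.

\section{Left-Invariant Forms and Metrics}
Let $\fa$ be the abelian ideal, of dimension $n\ge2$, and let $R$ be a further generator, so that spacetime has dimension $D=n+1$. The algebra is specified by an arbitrary matrix $A$,
\begin{equation}
[R,X]=AX,\qquad X\in\fa .
\end{equation}
The simply connected group has global coordinates $(r,x)\in\mathbb R\times\fa$, in which
\begin{equation}
(r,x)\cdot(r',x')=(r+r',x+e^{rA}x').
\end{equation}
Its Maurer-Cartan form is $R\,dr+\theta$, where $\theta=e^{-rA}dx$. Adding an element of $\fa$ to $R$ leaves $A$ unchanged, and rescaling $R$ rescales $A$.

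If a left-invariant Lorentzian metric $g$ has non-degenerate restriction $h$ to $\fa$, we take $R$ to be a unit normal and obtain
\begin{equation}
ds^2=\epsilon\,dr^2+h(\theta,\theta).
\label{metric}
\end{equation}
The ideal is {\it timelike} if $\epsilon=1$ and $h$ is Lorentzian, and {\it spacelike} if $\epsilon=-1$ and $h$ is positive definite. Otherwise it is {\it null}, and contains a null vector $K$ orthogonal to all of $\fa$. We then choose $R$ null with $g(R,K)=1$, and an orthonormal basis $E_i$ of the space orthogonal to both. With $\theta=\theta^0K+\theta^iE_i$,
\begin{equation}
ds^2=2\,dr\,\theta^0+\sum_{i=1}^{n-1}(\theta^i)^2 .
\label{nullmetric}
\end{equation}

The transpose $B=A^T$ acts on covectors $p\in\fa^*$. We write
\begin{equation}
p(r)=e^{rB}p,\qquad\mbox{so that}\qquad p\cdot dx=p(r)\cdot\theta .
\end{equation}
For (\ref{metric}) we denote the inverse of $h$ by $\ip{\cdot}{\cdot}$ and put $Q(p)=\ip pp$. The causal character of an eigenvector of $B$ always refers to $Q$. The generalised eigenspace of a real eigenvalue $\lambda$ of $B$ is called $V_\lambda$, and the sum of these spaces $V_{\rm real}$.

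Both solutions studied in \cite{gg} have $n=3$ and a timelike ideal. The eigenvalues of $B$ are $1,-\frac12\pm\frac{\sqrt3}2i$ for the Petrov solution and $1,-2,4$ for the Kaigorodov-Ozsv\'ath solution.

\section{Geodesics}
\subsection{The Radial Equation}
The momenta $p$ conjugate to $x$ are conserved along a geodesic, as is the squared norm $\kappa$ of its tangent vector. For (\ref{metric}), with a dot denoting the derivative with respect to an affine parameter $\tau$,
\begin{equation}
\dot r^2=W(r)\equiv\epsilon\,\bigl(\kappa-Q(p(r))\bigr),\qquad \ddot r=\tfrac12W'(r),
\end{equation}
and $\dot x$ is a smooth function of $r$. A geodesic can therefore be continued as long as $r$ stays bounded. If $\dot r$ vanishes twice then $r$ is periodic, so along an incomplete geodesic $r$ eventually tends monotonically to $\pm\infty$. Reversing $R$ reverses both $r$ and $B$. Hence there is an incomplete geodesic with a given $\kappa$ if and only if, for $B$ or for $-B$, some $p$ satisfies
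\begin{equation}
W(r)>0\ \mbox{ for large }r,\qquad \int^\infty\frac{dr}{\sqrt{W(r)}}<\infty .
\label{escape}
\end{equation}
For an integer $d$ and real $\sigma$, we call $r^de^{\sigma r}$ {\it fast} if either $\sigma>0$ and $d\ge0$, or $\sigma=0$ and $d\ge3$. For $d\geq0$ these are exactly the growth rates of $W$ which make the integral converge.

\subsection{Geodesic Completeness}
By a {\it chain} we mean covectors $v_0\neq0,v_1,\dots,v_k$ such that, for some real $\lambda$,
\begin{equation}
(B-\lambda)v_0=0,\qquad (B-\lambda)v_i=v_{i-1}\quad(1\le i\le k).
\end{equation}
It need not be maximal, and $k=0$ is allowed. Setting $v_i=0$ for $i>k$, we define
\begin{equation}
\begin{gathered}
c_0=\ip{v_0}{v_0},\qquad c_1=\ip{v_0}{v_1},\qquad c_2=k\ip{v_1}{v_1}+2(k-1)\ip{v_0}{v_2},\\
c_3=k\ip{v_1}{v_2}+(k-2)\ip{v_0}{v_3},\qquad c_4=-1,
\end{gathered}
\end{equation}
and let $j$ be the smallest index with $c_j\ne0$. Our main result is the following.

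\medskip\noindent{\bf Theorem 1.} {\it For a left-invariant Lorentzian metric on an almost abelian group, timelike, null and spacelike geodesic completeness are equivalent.

If the ideal is timelike, the metric is incomplete if and only if $B$ or $-B$ satisfies one of the following conditions.
\begin{itemize}
\item[\rm(I)] There is a chain for which $c_j<0$ and $r^{2k-j}e^{2\lambda r}$ is fast.
\item[\rm(II)] There are real eigenvalues $\mu<\lambda$, a null eigenvector $v\in V_\lambda$, a covector $w\in V_\mu$ and an integer $d\ge0$ such that $\ip v{(B-\mu)^dw}\ne0$ and $r^de^{(\lambda+\mu)r}$ is fast.
\end{itemize}

If the ideal is spacelike, the metric is complete if and only if all eigenvalues of $A$ have zero real part and all its complex Jordan blocks have size at most two.

If the ideal is null, let $m$ be the monic polynomial of least degree with $m(A)K=0$. The metric is complete if and only if $m$ has no real root, except possibly a simple or double root at zero.}
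\medskip

The proof uses the following operators. To each pair $a\pm ib$ of eigenvalues with $b>0$ we associate
\begin{equation}
1+c\,e^{sB},\qquad s=\pi/b,\quad c=e^{-\pi a/b}>0 .
\label{average}
\end{equation}
This operator is nilpotent on the generalised eigenspaces of $a\pm ib$. A finite product of such operators therefore maps $\fa^*$ into $V_{\rm real}$.

\medskip\noindent{\bf First case: Timelike ideal.} Say that $p$ {\it escapes} if it satisfies (\ref{escape}) for some $\kappa$. Increasing $\kappa$ preserves (\ref{escape}), so we may assume $\kappa>0$. We first show that {\it the operators (\ref{average}) map escaping covectors to escaping covectors}.

In an orthonormal basis $Q(p)=|p|^2-2p_0^2$, where $|p|$ is the Euclidean norm and $p_0$ the time component. If $p$ escapes, then $(\kappa+|p(r)|^2)^{-1/2}$ is integrable at $+\infty$. Its logarithmic derivative is bounded, so it tends to zero, and $|p(r)|\to\infty$. Since $Q(p(r))<\kappa$, for large $r$ we have
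\begin{equation}
\tfrac12|p(r)|\le|p_0(r)|\le|p(r)|,
\end{equation}
and $p_0(r)$ has a fixed sign. Put $u=p(r)$ and $\tilde u=c\,p(r+s)=ce^{sB}u$. The ratio $\omega=\tilde u_0/u_0$ then stays in a compact subset of $(0,\infty)$. The covector $\tilde u-\omega u$ has no time component, so $Q(\tilde u-\omega u)\ge0$. This says that $2\ip u{\tilde u}\le\omega Q(u)+\omega^{-1}Q(\tilde u)$. Using $Q(u)<\kappa$ and $Q(\tilde u)<c^2\kappa$, we find
\begin{equation}
Q(u+\tilde u)\le Q(u)+\omega\kappa+(1+\omega^{-1})c^2\kappa\le Q(u)+\kappa'
\end{equation}
with $\kappa'$ independent of $r$. Thus $(1+ce^{sB})p$ satisfies (\ref{escape}) with $\kappa+\kappa'$ in place of $\kappa$, as claimed.

It follows that if any covector escapes, then one in $V_{\rm real}$ does. For such a covector $Q(p(r))$ is a finite linear combination of terms $r^de^{\sigma r}$ with real $\sigma$. Condition (\ref{escape}) holds exactly when the leading term is fast and has a negative coefficient. This does not depend on $\kappa$, which proves the equivalence of the three kinds of completeness.

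It remains to decide when such a leading term occurs. For a chain we have
\begin{equation}
e^{rB}v_k=e^{\lambda r}y(r),\qquad y(r)=\sum_{i=0}^k\frac{r^{k-i}}{(k-i)!}\,v_i ,
\end{equation}
and multiplying out gives
\begin{equation}
(k!)^2Q(y)=c_0r^{2k}+2kc_1r^{2k-1}+kc_2r^{2k-2}+2k(k-1)c_3r^{2k-3}+O(r^{2k-4}).
\label{expand}
\end{equation}
Note that if $k\ge1$ and $c_0=c_1=0$, then $\ip{v_1}{v_1}>0$, because $v_1$ is orthogonal to the null covector $v_0$ and is not proportional to it.

Suppose that (I) holds. If $j\le3$, then $v_k$ escapes by (\ref{expand}). If $j=4$, then $k\ge2$, and we take $p=v_k+\alpha v_{k-2}$, so that $p(r)=e^{\lambda r}(y+\alpha y'')$. The derivative $y'$ belongs to the shorter chain $v_0,\dots,v_{k-1}$. Applying (\ref{expand}) to that chain and eliminating $\ip{v_0}{v_2}$ by means of $c_2=0$, we find that the leading term of $((k-1)!)^2Q(y')$ is
\begin{equation}
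\bigl[(k-1)^2-k(k-2)\bigr]\ip{v_1}{v_1}\,r^{2k-4}=\ip{v_1}{v_1}\,r^{2k-4}.
\end{equation}
Now
\begin{equation}
Q(y+\alpha y'')=Q(y)-2\alpha Q(y')+\alpha\frac{d^2}{dr^2}Q(y)+\alpha^2Q(y'').
\end{equation}
Here $Q(y)$ has degree at most $2k-4$, and the last two terms have lower degree, the last one because $v_0$ is null. For large $\alpha$ the leading term is thus a negative multiple of $r^{2k-4}$, and $p$ escapes.

Suppose that (II) holds. For $p=v\pm w$,
\begin{equation}
Q(p(r))=\pm2e^{(\lambda+\mu)r}\sum_i\frac{r^i}{i!}\ip v{(B-\mu)^iw}+Q(w(r)).
\end{equation}
The polynomial has degree at least $d$, and the last term is negligible since $\mu<\lambda$. Hence $p$ escapes for one choice of sign.

Conversely, let $p=\sum p_\mu\in V_{\rm real}$ escape, where $p_\mu\in V_\mu$. Let $\lambda$ be the largest eigenvalue with $p_\lambda\ne0$, and consider the chain which ends in $v_k=p_\lambda$. For some $\delta>0$,
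\begin{equation}
Q(p(r))=e^{2\lambda r}\bigl(Q(y)+O(e^{-\delta r})\bigr).
\end{equation}
If $j\le3$, the leading term is a positive multiple of $c_jr^{2k-j}e^{2\lambda r}$, and (I) follows. If $j=4$ and $k\ge2$, then $Q(p(r))=O(r^{2k-4}e^{2\lambda r})$, so this rate must be fast and (I) follows again. The combination $j=4$, $k=1$ cannot occur, since then $c_2=\ip{v_1}{v_1}>0$.

This leaves $k=0$ with $v_0$ null. The covector $p(r)$ is eventually timelike, so it is not orthogonal to $v_0$. Let $\mu<\lambda$ be the largest eigenvalue for which $\ip{v_0}{p_\mu(r)}$ is not identically zero, and let $d$ be the largest integer with $\ip{v_0}{(B-\mu)^dp_\mu}\ne0$. Write
\begin{equation}
p(r)=e^{\lambda r}v_0+w_+(r)+w_-(r),
\end{equation}
where $w_+$ collects the eigenvalues strictly between $\mu$ and $\lambda$, and $w_-$ those which are at most $\mu$. Since $w_+$ is orthogonal to $v_0$, we have $Q(w_+)\ge0$. Therefore, for large $r$,
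\begin{equation}
Q(p(r))\ge2e^{\lambda r}\ip{v_0}{w_-}+2\ip{w_+}{w_-}+Q(w_-)\ge-{\rm const}\cdot r^de^{(\lambda+\mu)r}.
\end{equation}
The rate on the right must be fast, which is (II).

\medskip\noindent{\bf Second case: Spacelike ideal.} Here $W=Q(p(r))-\kappa$ with $Q$ positive definite. If an eigenvalue has non-zero real part, some $p(r)$ grows exponentially in one direction. If an eigenvalue $ib$ has a Jordan block of size at least three, take $p={\rm Re}\,v_2$ for a complex Jordan chain $v_0,v_1,v_2$, chosen real if $b=0$. Then $p(r)=\frac12r^2\,{\rm Re}(e^{ibr}v_0)+O(r)$, and ${\rm Re}(e^{ibr}v_0)$ stays away from zero. In both situations (\ref{escape}) holds for every $\kappa$. In all others $W=O(r^2)$, and it holds for no $\kappa$.

\medskip\noindent{\bf Third case: Null ideal.} The geodesic Hamiltonian of (\ref{nullmetric}) is
\begin{equation}
\tfrac12\kappa=p_rf(r)+\tfrac12\sum_i(p\cdot e^{rA}E_i)^2,\qquad f(r)=p\cdot e^{rA}K .
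\end{equation}
Hence $\dot r=f(r)$. Given $r(\tau)$, the equation for $p_r$ is linear and $x$ follows by quadrature, so the geodesic exists as long as $r(\tau)$ does. Incompleteness therefore means that, on some half-line, $f$ has no zeros and $1/f$ is integrable. In that case $p_r$ can be chosen to give any value of $\kappa$.

The values $f^{(i)}(0)=p\cdot A^iK$ with $i<\deg m$ are arbitrary, so $f$ runs through all real solutions of $m(d/dr)f=0$. The operator (\ref{average}) replaces $f(r)$ by $f(r)+cf(r+s)$. Far out on the half-line this has the same sign as $f$ and larger modulus. We may thus assume that only real roots of $m$ contribute to $f$. A solution of this kind with $1/f$ integrable at one end exists exactly when $m$ has a non-zero real root, giving $f=e^{\lambda r}$, or at least a triple root at zero, giving $f=r^2$. This completes the proof of Theorem 1.

\subsection{Analysis of the Criterion}
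For a timelike ideal, both (I) and (II) require a causal eigenvector. Hence {\it the metric is complete whenever all real eigenvectors of $B$ are spacelike}. This covers the Petrov solution, whose only real eigendirection is spacelike. More generally, if the real eigenvalues have no non-trivial Jordan blocks, the criterion becomes:
\begin{quote}
($*$) {\it The metric is incomplete if and only if $B$ has a timelike eigenvector with non-zero eigenvalue, or a null eigenvector which is not orthogonal to some real eigenvector whose eigenvalue has strictly smaller modulus.}
\end{quote}
The higher coefficients are already needed in four dimensions. If $B$ is a single $3\times3$ Jordan block with $\lambda>0$, the metric is complete exactly when $c_j>0$ for a chain with $k=2$, and all five values of $j$ occur.

For $n=2$ and real eigenvalues, Theorem 1 recovers the classifications of \cite{cfz,cf}. For the remaining non-unimodular groups, with eigenvalues $a\pm ib$ and $ab\ne0$, it shows that {\it a Lorentzian metric is complete if and only if the ideal is not spacelike}. Together with \cite{gl,bm}, this finishes the problem in three dimensions.

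If $A$ is not a multiple of the identity, the real eigenspaces of $B$ are finitely many proper subspaces, and a sufficiently narrow light cone avoids them all. As $A=0$ gives flat space, the dilatation groups considered in \cite{guediri} are the only almost abelian groups without a complete left-invariant Lorentzian metric.

\subsection{Unimodular Groups in Four Dimensions}
By the classification of four-dimensional Lie algebras \cite{pswz}, only four unimodular ones are not almost abelian: $su(2)\oplus\mathbb R$, $sl(2,\mathbb R)\oplus\mathbb R$, the oscillator algebra and its split form. Each has a basis $e_1,e_2,e_3,Z$ with $Z$ central, in which the corresponding momenta $\pi_1,\pi_2,\pi_3,\zeta$ satisfy $\{\pi_a,\pi_b\}=\varepsilon_{abc}\,\partial C/\partial\pi_c$. Here, respectively,
\begin{equation}
C=\tfrac12(\pi_1^2+\pi_2^2\pm\pi_3^2)\qquad\mbox{or}\qquad C=\tfrac12(\pi_1^2\pm\pi_2^2)+\pi_3\zeta .
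\end{equation}
Let the quadratic form $2H(\pi,\zeta)$ be the inverse metric. Up to the direction of $\tau$, the geodesic equations reduce to the Euler equations \cite{arnold}
\begin{equation}
\dot\pi=\nabla_\pi C\times\nabla_\pi H,\qquad\dot\zeta=0 ,
\label{euler}
\end{equation}
and a geodesic is complete exactly when its solution of (\ref{euler}) is. We study these equations at projective infinity, as was done for $SL(2)$ in \cite{efr}.

\medskip\noindent{\bf Theorem 2.} {\it A left-invariant Lorentzian metric on one of these four groups is incomplete if and only if the conics $C=0$ and $H=0$ in the real projective plane $\zeta=0$ have an isolated common point at which $dC$ and $dH$, taken with respect to all four momenta, are linearly independent. In that case there are incomplete timelike, null and spacelike geodesics.}
\medskip

Consider first any two polynomials $F_1,F_2$ of degree at most two in $\pi$, and the motion $\dot\pi=\nabla F_1\times\nabla F_2$ on their common zero set. The quadratic forms $\tilde F_i(\pi,w)=w^2F_i(\pi/w)$ define a compact set $\Gamma\subset\mathbb{RP}^3$. Near a point $\xi\in\Gamma$ with $w=0$ we may, after a rotation, use coordinates $(s_1,s_2,w)=(\pi_1,\pi_2,1)/\pi_3$. Put $f_i=\tilde F_i(s_1,s_2,1,w)=w^2F_i$. At finite points of $\Gamma$,
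\begin{equation}
d\pi_1\wedge d\pi_2\wedge d\pi_3=-w^{-4}\,ds_1\wedge ds_2\wedge dw,\qquad dF_1\wedge dF_2=w^{-4}\,df_1\wedge df_2 .
\end{equation}
The velocity is characterised by the fact that its contraction with the first form is the second. In the new coordinates it is therefore $Y=-\nabla f_1\times\nabla f_2$, which is regular at $w=0$ and preserves $\Gamma$. By Euler's identity, $Y(\xi)\ne0$ exactly when $d\tilde F_1$ and $d\tilde F_2$ are independent at $\xi$.

A solution which blows up at a finite $\tau_0$ accumulates at some such point $\xi$. Integral curves of $Y$ starting near $\xi$ exist for a uniform time, so the solution continues analytically through $\xi$ at $\tau_0$. It is not constant, so $Y(\xi)\ne0$, and near $\xi$ the set $\Gamma$ is a single arc traced out by this solution. As $w$ is analytic and not identically zero on the arc, $\xi$ is isolated in $\Gamma\cap\{w=0\}$. Conversely, if $\xi$ is isolated in that set and $Y(\xi)\ne0$, the integral curve through $\xi$ gives a solution which blows up.

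A solution of (\ref{euler}) with $\zeta\ne0$ can be rescaled to have $\zeta=1$. We then take
\begin{equation}
\tilde F_1=C(\pi,w)-C_0w^2,\qquad \tilde F_2=H(\pi,w)-\tfrac12\kappa w^2,
\end{equation}
where $C_0$ is the conserved value of $C$. The condition just found is that of Theorem 2, whatever the values of $C_0$ and $\kappa$. For $\zeta=0$ we replace $C(\pi,w)$ and $H(\pi,w)$ by $C(\pi,0)$ and $H(\pi,0)$. Blow-up then requires an isolated common point at which the $\pi$-gradients alone are independent, and this implies the same condition. Theorem 2 follows.

For the oscillator group, on which completeness was studied in \cite{bmosc}, the conic $C=0$ is the single point $\pi_1=\pi_2=0$. The theorem says that a Lorentzian metric is incomplete exactly when the Heisenberg ideal spanned by $e_1,e_2,Z$ is null and its null direction is not that of $Z$.

\section{Deformations and Closed Timelike Curves}
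We return to simply connected almost abelian groups. Call a metric {\it stably complete} if it is complete and remains so under all sufficiently small changes of $A$ and of the inner product on the algebra.

\medskip\noindent{\bf Theorem 3.} {\it The following are equivalent:
\begin{itemize}
\item[\rm(a)] the ideal is timelike and every real eigenvector of $B$ is spacelike;
\item[\rm(b)] the metric is stably complete;
\item[\rm(c)] the spacetime contains a CTC;
\item[\rm(d)] every point can be reached from every point along a future-directed timelike curve.
\end{itemize}}

Condition (a) is open, since a limit of normalised causal eigenvectors is a causal eigenvector. It therefore implies (b) by Theorem 1. If (a) fails, an arbitrarily small change of the inner product either makes the ideal spacelike or produces a timelike eigenvector. Adding a small multiple of the identity to $A$ then makes the metric incomplete. Hence (a) and (b) are equivalent.

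If (a) fails there is also an exact, nowhere vanishing causal one-form. It is $dr$ if the ideal is not timelike, and $v\cdot dx=e^{\lambda r}v\cdot\theta$ if $v$ is a causal eigenvector. Its potential is strictly monotonic on timelike curves, so (c) implies (a). Clearly (d) implies (c).

Finally assume (a). Let ${\cal C}\subset\fa$ be the open future cone of $h$, so that $e^{rA}{\cal C}$ is the cone of future timelike displacements at fixed $r$. The finite sums of vectors from these cones form an open convex cone, and we claim that this is all of $\fa$. Otherwise some $p\ne0$ is non-negative on it. Then $p(r)$ lies in one and the same half of the causal cone of $Q$ for all $r$. The operators (\ref{average}) preserve this property, and cannot annihilate $p$ because the half-cone contains no line. We may thus take $p\in V_{\rm real}$. But then $p(r)/|p(r)|$ converges to a causal eigenvector as $r\to\infty$, contradicting (a). (This step is a form of the Perron-Frobenius theorem for cones \cite{birkhoff}.)

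Writing a basis of $\fa$ and its negative as such sums, we see that the cones at finitely many levels $r_1,\dots,r_l$ already generate $\fa$. From any initial point, follow a future timelike curve which visits all these levels and ends at the required value of $r$. One may take $\dot r=\pm1$ and $\dot x=2e^{rA}U$, with $U\in{\cal C}$ a unit vector. The remaining displacement in $x$ is a sum $\sum X_i$ with $X_i\in e^{r_iA}{\cal C}\cup\{0\}$. Insert the straight segment $X_i$ when the curve is at level $r_i$, translating the rest of the curve accordingly. This proves (d).

\section{Vacuum Solutions}
We now take $n\ge3$ and impose $\Ric=\ell g$, where $\ell=2\Lambda/(n-1)$.

For a null ideal we use two results of \cite[Section 3]{st}: one has $\Ric(X,X)=-\frac12g(AK,X)^2$ for $X\in\fa$, and a Ricci-flat metric with $AK=0$ is flat. Since $n-1\ge2$, some unit vector in $\fa$ is orthogonal to $AK$, which forces $\ell=0$. Then $AK$ is orthogonal to $\fa$, so $AK=\alpha K$. By Theorem 1 the metric is complete only if $\alpha=0$, and it is then Minkowski space.

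For (\ref{metric}) write $A=S+\Omega$, with $S$ symmetric and $\Omega$ antisymmetric with respect to $h$. For $X,Y\in\fa$ the Koszul formula gives
\begin{equation}
\nabla_RR=0,\qquad\nabla_RX=\Omega X,\qquad\nabla_XR=-SX,\qquad\nabla_XY=\epsilon\,h(SX,Y)R .
\end{equation}
With the convention $(X\wedge Y)Z=g(Y,Z)X-g(X,Z)Y$, the curvature is
\begin{equation}
{\cal R}(X,Y)=-\epsilon\,SX\wedge SY,\qquad{\cal R}(R,X)=-\epsilon\,R\wedge MX,\qquad M\equiv S^2-[\Omega,S].
\label{curv}
\end{equation}
The mixed Ricci components vanish, and the Einstein equations become
\begin{equation}
\tr S^2=-\epsilon\ell,\qquad(\tr S)S-[\Omega,S]=-\epsilon\ell\cdot1 .
\label{einstein}
\end{equation}
The trace of the second equation is $(\tr S)^2=-n\epsilon\ell$. To recover the line element, note that the metric $h_r=h(e^{-rA}\cdot,e^{-rA}\cdot)$ on the level sets of $r$ satisfies
\begin{equation}
\partial_rh_r=-2h_r(e^{rA}Se^{-rA}\,\cdot,\cdot).
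\label{evolve}
\end{equation}

\subsection*{$\Lambda=0$ - The Petrov Family}
This case is known \cite{st,cfg}, and we recall it to complete the list. The equations are $\tr S=\tr S^2=0$ and $[\Omega,S]=0$. The metric does not depend on $\Omega$, so we may take $A=S$. If $S$ has real spectrum it is nilpotent, and the signature of $h$ forces $S^3=0$. Then $Q(p(r))=\ip{e^{2rB}p}{p}$ is at most quadratic and the metric is complete. It is flat or a plane wave \cite{st}. Otherwise one obtains the solutions of Sato and Tsuyuki,
\begin{equation}
ds^2=dr^2+\sum_{i=1}^{n-2}e^{-2\lambda_ir}dz_i^2+e^{-2ar}\bigl(\cos 2br\,(d\phi^2-dt^2)-2\sin2br\,d\phi\,dt\bigr),
\label{petrov}
\end{equation}
with $2a+\sum\lambda_i=0$ and $2b^2=2a^2+\sum\lambda_i^2>0$. Their real eigenvectors lie in the span of the $dz_i$. By Theorem 3 they are not only complete but stably complete.

\subsection*{$\Lambda\ne0$ - The Kaigorodov and Kaigorodov-Ozsv\'ath Families}
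The trace equation shows that $\epsilon$ and $\Lambda$ have opposite signs. We scale the metric so that $|\ell|=n$, and choose the sign of $R$ so that $\tr S=n$. For $N=S-1$ the second equation in (\ref{einstein}) reads
\begin{equation}
[\Omega,N]=nN .
\label{boost}
\end{equation}
Every positive power of $N$ is then a commutator and so is traceless. Thus $N$ is nilpotent, and the first equation in (\ref{einstein}) holds automatically. For $\Lambda>0$ the form $h$ is positive definite, so $N=0$. This is the flat patch of de Sitter space, which is incomplete.

For $\Lambda<0$, equation (\ref{boost}) gives $e^{rA}Ne^{-rA}=e^{nr}N$, and (\ref{evolve}) integrates to
\begin{equation}
h_r=e^{-2r}\,h\bigl(\exp\bigl[-\tfrac2n(e^{nr}-1)N\bigr]\cdot,\cdot\bigr).
\end{equation}
Substituting $x\to e^{-N/n}x$, $\rho=e^r$ and $T=-\frac2nN$, we arrive at
\begin{equation}
ds^2=\rho^{-2}\bigl(d\rho^2+h(e^{\rho^nT}dx,dx)\bigr).
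\label{fg}
\end{equation}
By the normal forms for symmetric operators in Lorentzian signature \cite{oneill}, a nilpotent $T$ has at most one non-trivial Jordan block, of size two or three. After a boost there are coordinates in which $h=2\,d\phi\,dt+dz^2+dy^2$, with $y\in\mathbb R^{n-3}$, and
\begin{equation}
h(T\,dx,dx)=0,\qquad\pm d\phi^2\qquad\mbox{or}\qquad-2\sqrt2\,dz\,d\phi .
\label{stress}
\end{equation}
The first choice gives the Poincar\'e patch of anti-de Sitter space, which is incomplete. The others give
\begin{align}
ds^2&=\rho^{-2}\bigl(d\rho^2+2\,d\phi\,dt+dz^2+dy^2\pm\rho^nd\phi^2\bigr),\label{kaig}\\
ds^2&=\rho^{-2}\bigl(d\rho^2+2\,d\phi\,dt+dz^2+dy^2-2\sqrt2\,\rho^ndz\,d\phi+\rho^{2n}d\phi^2\bigr).\label{ko}
\end{align}
All of them occur. Indeed (\ref{boost}) is solved by the boost $\Omega\partial_t=\beta\partial_t$, $\Omega\partial_\phi=-\beta\partial_\phi$, with $\beta=n/2$ for (\ref{kaig}) and $\beta=n$ for (\ref{ko}). The metrics (\ref{kaig}) are the generalised Kaigorodov metrics \cite{clp}, studied in four dimensions in \cite{podolsky}. The metric (\ref{ko}) belongs to the class of anti-de Sitter gyratons \cite{fz}, and for $n=3$ it is the Kaigorodov-Ozsv\'ath solution.

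To decide completeness, observe that these metrics are invariant under
\begin{equation}
(\rho,z,y)\to e^s(\rho,z,y),\qquad\phi\to e^{(1-\beta)s}\phi,\qquad t\to e^{(1+\beta)s}t .
\end{equation}
In the present coordinates they are therefore of the form (\ref{metric}) with diagonal $A$. Inverting the induced metric at $\rho=1$ gives, respectively,
\begin{equation}
Q=2p_\phi p_t\mp p_t^2+p_z^2+p_y^2,\qquad Q=2p_\phi p_t+p_t^2+2\sqrt2\,p_tp_z+p_z^2+p_y^2 .
\end{equation}
The eigenspace spanned by $dz$ and $dy$ is spacelike. The eigenvector $d\phi$ is null and pairs only with $dt$, whose eigenvalue has larger modulus. The eigenvector $dt$ is timelike for the upper sign in (\ref{kaig}) and spacelike in the other two cases. Criterion ($*$) now yields the following.

\medskip\noindent{\bf Theorem 4.} {\it Up to scale and isometry, the left-invariant vacuum solutions with $\Lambda\ne0$ on simply connected almost abelian groups of dimension $D\ge4$ are the flat patch of de Sitter space, the Poincar\'e patch of anti-de Sitter space, (\ref{kaig}) and (\ref{ko}). The complete ones are exactly (\ref{kaig}) with the lower sign and (\ref{ko}).}
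\medskip

Since (\ref{fg}) is in Fefferman-Graham form with a flat boundary, the boundary stress tensor is a positive multiple of (\ref{stress}) \cite{hss}. The tensors $0$ and $d\phi^2$ satisfy the null energy condition. The other two are negative on the null vector $\partial_\phi-\frac12\partial_t+\partial_z$. Hence {\it a solution of this class with $\Lambda<0$ is complete if and only if its boundary stress tensor violates the null energy condition}.

The violation was noticed for $n=3$ in \cite{gg}, where it was suggested that it signals a causal pathology in the bulk. We can identify this pathology: {\it the two complete solutions have no closed causal curves, but the chronological future of any point $q$ is the whole half-space $\phi>\phi(q)$}. They are therefore not distinguishing, like the plane-fronted waves with superquadratic profile in \cite{fs}.

The form $d\phi$ is null, and we orient time so that $\phi$ increases along timelike curves. A closed causal curve would have constant $\phi$ and so be an integral curve of $\partial_t$, which is impossible. A curve parametrised by $\phi$ is timelike if $2t'+L<0$, where, respectively,
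\begin{equation}
L=\rho'^2+y'^2+z'^2-\rho^n,\qquad L=\rho'^2+y'^2+(z'-\sqrt2\rho^n)^2-\rho^{2n}.
\end{equation}
It suffices to show that $\int L\,d\phi$ is unbounded below on any interval, of length $\Delta>0$ say, with given end values of $\rho,y,z$. Any end values of $t$ can then be matched by taking $2t'+L$ to be a negative constant.

Fix a path $(\rho_0,y_0,z_0)$ and a smooth bump function $\chi\ge0$ supported in an interior subinterval shorter than $\Delta/2$. Put $\rho=\rho_0+\nu\chi$ and let $\nu\to\infty$. In the first case $\int L=-\nu^n\int\chi^n+o(\nu^n)$, because $n\ge3$. In the second case put also $z=z_0+\nu^n\psi$, where $\psi$ vanishes at both ends and $\psi'=\sqrt2(\chi^n-\Delta^{-1}\int\chi^n)$. Then
\begin{equation}
\int L=\nu^{2n}\left[\frac2\Delta\Bigl(\int\chi^n\Bigr)^2-\int\chi^{2n}\right]+o(\nu^{2n}),
\end{equation}
and the bracket is negative by the Cauchy-Schwarz inequality. This proves the assertion.

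\section{Holonomy}
The holonomy algebra contains the curvature operators (\ref{curv}), and these span $so(n,1)$ whenever $S$ and $M$ are invertible. For $\Lambda\ne0$,
\begin{equation}
S=1+N,\qquad M=1+(2-n)N+N^2
\end{equation}
are both unipotent. As the spacetimes are simply connected, every solution in Theorem 4 has holonomy group $SO_0(n,1)$. For (\ref{petrov}) we have $M=S^2$, so the same is true when no $\lambda_i$ vanishes, while each vanishing $\lambda_i$ splits off a flat line.

The same formulae distinguish the two complete solutions. Up to sign, their Weyl tensor acts on bivectors as $(S\wedge S-1)\oplus(M-1)$, where $(S\wedge S)(X\wedge Y)=SX\wedge SY$. Its square vanishes for (\ref{kaig}), where $N$ has rank one. It does not vanish for (\ref{ko}), where $(M-1)^2=(n-2)^2N^2\ne0$. The two are therefore not locally isometric.

\section{Conclusions}
We have reduced geodesic completeness to linear algebra for all left-invariant Lorentzian metrics on almost abelian groups, and to the intersection of two conics for the other unimodular groups of dimension four. In all these spacetimes, one incomplete geodesic implies incomplete geodesics of every causal type. The completeness results of \cite{gg,st} and the classifications of \cite{cfz,cf} are special cases.

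The Petrov and Kaigorodov-Ozsv\'ath solutions turn out to be complete for different reasons. The first has no causal eigenvector, so it contains CTCs and all nearby deformations are complete. The second has a null eigenvector, so it has no CTCs and is a limit of incomplete metrics. In every dimension its analogue is one of only two complete almost abelian vacuum solutions with $\Lambda\neq0$.

Both completeness proofs rest on a reduction to one degree of freedom. They do not cover the four-dimensional groups which are neither unimodular nor almost abelian, and we leave these open.

\end{document}
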